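\documentclass[a4paper,11pt]{amsart}
\usepackage[left=1.0in,right=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{ThmInt}{Theorem}
\renewcommand{\theThmInt}{\Alph{ThmInt}}
\newtheorem*{CorInt}{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Set}[Thm]{Setup}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cP{\mathcal P}\def\OO{\mathcal O}
\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\Db{\mathrm D^{\mathrm b}}\def\Ku{\mathcal K\!u}
\def\sF{\mathsf F}\def\sS{\mathsf S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Refined derived Torelli in arbitrary index]{A Refined Derived Torelli Theorem for Enriques Varieties of Arbitrary Index}
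\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an Enriques variety of hyperk\"ahler or Calabi--Yau type whose structure sheaf is exceptional. We prove that $\OO_X^\perp$ determines $\Db(X)$ among all non-uniruled varieties of the same dimension. The result extends to longer collections and to cyclic quotient stacks. We also show that, for any decomposition of the derived category of a non-uniruled variety into two semiorthogonal components, one of them detects all first order deformations of a general point.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Let $X$ be a smooth projective variety with $H^{>0}(X,\OO_X)=0$, so that every line bundle on $X$ is exceptional. An exceptional collection $\cE=\{E_1,\dots,E_r\}$ gives a semiorthogonal decomposition
\[
\Db(X)=\langle\Ku(X,\cE),E_1,\dots,E_r\rangle,
\]
and the categorical Torelli problem asks whether anything is lost on passing to the \emph{Kuznetsov component} $\Ku(X,\cE)$. See \cite{PS} for a survey.

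Li, Nuer, Stellari and Zhao \cite{LNSZ} showed that nothing is lost for an Enriques surface with ten orthogonal exceptional bundles. The remaining Enriques surfaces were treated in \cite{LSZ}. The method of \cite{LNSZ} works in any dimension, but it needs the square of the Serre functor to be a shift on \emph{both} of the varieties being compared. The exceptional objects are then attached to $\Ku(X,\cE)$ along spherical objects, which can be classified.

Higher dimensional analogues of Enriques surfaces were introduced in \cite{BNS,OS}, and their canonical bundles can have order greater than $2$. We treat all orders at once, and the second variety need not have torsion canonical bundle.

Let $M$ be a connected smooth projective variety of dimension $n$ with trivial canonical bundle and
\[
H^*(M,\OO_M)=\C[h]/(h^d),\qquad d\geq2,\quad \deg h\geq 2 .
\]
The main examples are strict Calabi--Yau manifolds ($d=2$) and irreducible symplectic manifolds ($\deg h=2$). Let $\mu_m$ act on $M$, faithfully on the line $\C h$, where $m\geq2$ and $d-1$ divides $m-1$. We call $X=[M/\mu_m]$ an \emph{Enriques quotient} of index $m$. Consider objects $E_1,\dots,E_r\in\Db(X)$ whose pull-backs $\tilde E_i$ to $M$ satisfy
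\begin{equation}\label{star}\tag{$\star$}
H^*(M,\OO_M)\xrightarrow{\ \sim\ }\Hom^*(\tilde E_i,\tilde E_i),\qquad \Hom^*(\tilde E_i,\tilde E_l)=0\quad(i\neq l).
\end{equation}
They form a completely orthogonal exceptional collection. The simplest example is $\{\OO_X\}$.

On the second variety $Y$ we only ask for a completely orthogonal exceptional collection $\{E'_i\}$ such that, for all $i,l$ and all $j\geq0$,
\begin{equation}\label{dstar}\tag{$\star\star$}
\begin{gathered}
\Hom^{<0}(E'_i,E'_l\otimes\omega_Y^{-j})=0,\\
\text{every non-zero morphism $E'_i\to E'_l\otimes\omega_Y^{-j}$ is invertible.}
\end{gathered}
\end{equation}

\begin{ThmInt}\label{thm:A}
Let $X$ be an Enriques quotient with a collection $\cE$ satisfying \eqref{star}. Let $Y$ be a smooth projective variety, or an Enriques quotient, of the same dimension, with a collection $\cE'$ satisfying \eqref{dstar}. If there is an equivalence $\Ku(X,\cE)\cong\Ku(Y,\cE')$ of Fourier--Mukai type, then $\cE$ and $\cE'$ have the same length and $\Db(X)\cong\Db(Y)$.
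\end{ThmInt}

\begin{CorInt}
Let $X$ and $Y$ be smooth projective varieties of the same positive dimension, with exceptional structure sheaves. Assume that $Y$ is not uniruled. Assume also that either the universal cover of $X$ is an irreducible symplectic manifold, or $\omega_X$ has order $2$ or $3$. If there is an equivalence $\OO_X^\perp\cong\OO_Y^\perp$ of Fourier--Mukai type, then $\Db(X)\cong\Db(Y)$.
\end{CorInt}

As in \cite{LNSZ}, we identify the gluing objects and then put back the exceptional objects one at a time. The identification is where the proofs differ. Set $\sF=\sS_{\Ku}^{-1}[n]$. Condition \eqref{dstar} implies that a gluing object $N$ coming from $Y$ has no non-zero morphism to $\sF^mN$. On $X$ there is a canonical morphism $N\to\sF^mN$, whose fibre is built from a single period of twists of $\cE$. Hence $N$ is a summand of this fibre, which decomposes like a representation of a quiver of type $A$. For complex Enriques surfaces this also gives a short proof of the categorical step in \cite[Theorem A]{LNSZ}.

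Our second result has a weaker conclusion, but it makes no assumption on the decomposition. Given $\Db(X)=\langle\cA,\cB\rangle$ and a point $x\in X$, let $A_x\in\cA$ and $B_x\in\cB$ be the components of $\OO_x$. The projection functors give Kodaira--Spencer maps
\[
\alpha_x\colon T_xX\to\Ext^1(A_x,A_x),\qquad\beta_x\colon T_xX\to\Ext^1(B_x,B_x).
\]

\begin{ThmInt}\label{thm:B}
Let $X$ be a smooth projective variety with a semiorthogonal decomposition $\Db(X)=\langle\cA,\cB\rangle$, and let $x$ be a point lying on no rational curve.
\begin{enumerate}
\item At least one of $\alpha_x$ and $\beta_x$ is injective. If $X$ is a surface, then the other one is zero.
\item If $A_y\cong A_x$ and $B_y\cong B_x$, then $y=x$.
\end{enumerate}
\end{ThmInt}

The idea of studying a decomposition through the projections of skyscraper sheaves comes from Kawatani--Okawa \cite{KO} and Pirozhkov \cite{Pir}.

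These results fall short of a Torelli theorem for arbitrary exceptional collections on arbitrary varieties with torsion canonical bundle. Our proof uses both the orthogonality in \eqref{star} and the fact that $H^*(M,\OO_M)$ has a single generator (see Remark \ref{rem:limits}).

\section{Semiorthogonal decompositions and an extension result}

\subsection{Generalities}\label{sec:gen}
All categories carry their standard dg enhancements. Equivalences of Fourier--Mukai type are those which lift to the enhancements. We write $\mathcal U*\mathcal V$ for the class of objects $N$ which fit in a triangle $U\to N\to V$ with $U\in\mathcal U$ and $V\in\mathcal V$.

Let $Z$ be a smooth projective variety or an Enriques quotient, of dimension $n\geq2$, and put $\tau=(-)\otimes\omega_Z^{-1}=\sS_Z^{-1}[n]$. Fix a completely orthogonal exceptional collection $\{E_1,\dots,E_r\}$ with right orthogonal $\cA$. The left adjoint $\pi$ of the inclusion of $\cA$ is computed by the triangle
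\begin{equation}\label{eq:pi}
\bigoplus_i\RHom(E_i,N)\otimes E_i\to N\to\pi N .
\end{equation}
By \cite[Lemma 2.6]{Kuz},
\[
\sF:=\sS_\cA^{-1}[n]\cong\pi\circ\tau|_\cA .
\]
In particular, $\sF$ commutes with equivalences between such categories of the same dimension $n$.

The \emph{gluing object} of $E_i$ is $G_i:=\pi\tau^{-1}E_i$. By Serre duality, \eqref{eq:pi} becomes
\begin{equation}\label{eq:G}
E_i[-n]\to\tau^{-1}E_i\to G_i .
\end{equation}
Applying $\pi\tau$ gives
\begin{equation}\label{eq:FG}
\sF G_i\cong\pi\tau E_i[1-n].
\end{equation}
For $N\in\cA$ we therefore have natural isomorphisms
\[
\RHom(N,E_i)\cong\RHom(\pi\tau E_i[-n],N)^\vee\cong\RHom(N,\sF^{-1}\pi\tau E_i)\cong\RHom(N,G_i[n-1]).
\]
Thus the right adjoint of the inclusion of $\cA$ sends $E_i$ to $G_i[n-1]$.

\subsection{Extending equivalences}
Let $(Z',\{E'_i\},\cA')$ be a second such triple, with $\dim Z'=n$.

\begin{Prop}[{\cite[Propositions 2.4, 2.5 and 2.7]{LNSZ}, \cite[Section 4]{KL}}]\label{prop:ext}
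Let $\Psi\colon\cA\to\cA'$ be an equivalence of Fourier--Mukai type which sends $G_1$ to a shift of $G'_1$. Then $\Psi$ extends to an equivalence $\langle\cA,E_1\rangle\cong\langle\cA',E'_1\rangle$ of Fourier--Mukai type.
\end{Prop}

Indeed, the enhancement of $\langle\cA,E_1\rangle$ is the gluing of $\cA$ and $\Db(\C)$ along the module $\RHom(-,E_1)|_\cA$. We have just seen that this module is represented by $G_1[n-1]$. This description applies to stacks as well.

\section{The geometric setting}

\subsection{Enriques quotients}

\begin{Set}\label{setup}
Let $X=[M/\mu_m]$ be an Enriques quotient with a collection $\cE$ satisfying \eqref{star}, and let $\cA=\Ku(X,\cE)$. Put
\[
e=\deg h=\frac n{d-1},\qquad w=\frac{m-1}{d-1}.
\]
\end{Set}

Let $\chi$ be the character of $\C h$. Since $h^{d-1}$ spans $H^n(M,\OO_M)$, the functor $\tau$ is the twist by $\chi^{d-1}$. Hence $\tau^m\cong\mathrm{id}$, the functor $\tau^w$ is the twist by $\chi^{-1}$, and $h$ defines a natural transformation $\mathrm{id}\to\tau^w[e]$. Taking invariants in \eqref{star}, we find for $0\leq j\leq m-1$ that
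\begin{equation}\label{eq:homs}
\Hom^*(E_i,\tau^jE_l)=
\begin{cases}
\C h^a\text{ (in degree $ae$)}&\text{if $i=l$ and $j=aw$ with $0\le a\le d-1$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $\cE$ is exceptional and satisfies \eqref{dstar}.

\begin{Ex}\label{ex:X}
(i) Let $X=M/\Gamma$ be a free quotient of an irreducible symplectic manifold of dimension $2(d-1)$, with $\OO_X$ exceptional. Then $|\Gamma|=\chi(\OO_M)=d$. By the holomorphic Lefschetz formula, no non-trivial element of $\Gamma$ fixes $h\in H^2(M,\OO_M)$. So $X$ is an Enriques quotient of index $d$. Examples with $d=3$ and $d=4$ are constructed in \cite{BNS,OS}. Condition \eqref{star} makes the $\tilde E_i$ pairwise orthogonal $\mathbb P$-objects in the sense of \cite{HT}.

(ii) Suppose that $\OO_X$ is exceptional and that $\omega_X$ has order $m\in\{2,3\}$. Let $M$ be the canonical cover. As $\chi(\OO_X)\neq0$, the Beauville--Bogomolov decomposition \cite{Bea} of $X$ has neither an abelian factor nor an odd-dimensional Calabi--Yau factor. Thus $H^*(M,\OO_M)$ lives in even degrees. Each $\omega_X^{-j}$ has Euler characteristic $1$, so its total cohomology is one-dimensional. Let $h$ span $H^*(X,\omega_X^{-1})$. Then $\deg h\geq2$, and for $m=3$ Serre duality gives $h^2\neq0$. So $X$ is an Enriques quotient with $d=m$.

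(iii) If $M$ is a K3 surface or a strict Calabi--Yau manifold, then $d=2$. Every non-trivial finite cyclic group acting faithfully on the volume form then gives an Enriques quotient.

(iv) On an Enriques surface, every completely orthogonal exceptional collection satisfies \eqref{star}. The dimensions follow from Serre duality. The class $h$ acts non-trivially on $\tilde E_i$ because the rank of $E_i$ is odd, by Riemann--Roch.
\end{Ex}

\subsection{The second variety}

\begin{Ex}\label{ex:Y}
If $Y$ is not uniruled, then $K_Y$ is pseudo-effective \cite{BDPP}, so a non-zero section of $\omega_Y^{-j}$ with $j\ge0$ vanishes nowhere. Hence $\{\OO_Y\}$ satisfies \eqref{dstar} whenever $\OO_Y$ is exceptional.
\end{Ex}

The following lemma is all that we need to know about the gluing objects of $Y$.

\begin{Lem}\label{lem:vanish}
In the situation of Section \ref{sec:gen}, assume that the collection satisfies \eqref{dstar}. Then each gluing object $N=G_i$ satisfies
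\begin{equation}\label{eq:test}
\Hom(N,N)=\C,\qquad\Hom^p(N,\sF^kN)=0\quad\text{for all $k\geq1$ and $p\leq n-2$.}
\end{equation}
\end{Lem}

\begin{proof}
By adjunction, $\Hom^*(G_i,-)=\Hom^*(\tau^{-1}E_i,-)$ on $\cA$. The first assertion follows from \eqref{eq:G}, because $\Hom^{<0}(E_i,\tau E_i)=0$ and $n\geq2$.

Let $\cP$ be the extension closure of the objects $\tau^jE_l[-q]$ with $j,q\geq0$. Clearly $\tau\cP\subseteq\cP$. By \eqref{dstar},
\[
\Hom^{<0}(E_i,\cP)=\Hom^{<0}(\tau^{-1}E_i,\cP)=0 .
\]

We claim that the cone of a non-zero morphism $f\colon E_l\to P$ with $P\in\cP$ lies in $\cP$. If $P$ is one of the generators, then $f$ is invertible. Otherwise there is a triangle $P'\to P\to P''$ whose outer terms are shorter objects of $\cP$. If the composite $f''\colon E_l\to P''$ is non-zero, then $\Cone(f)\in P'*\Cone(f'')$. If it is zero, then $f$ lifts to a non-zero $f'\colon E_l\to P'$, and $\Cone(f)\in\Cone(f')*P''$. The claim follows by induction on the length.

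Replacing $P$ by $\Cone(f)$ leaves $\pi P$ unchanged and lowers $\sum_l\dim\Hom(E_l,P)$ by one. After finitely many such steps, every $\RHom(E_l,P)$ lies in degrees $\geq1$, and then \eqref{eq:pi} shows that $\pi P\in\cP$. Thus $\pi\cP\subseteq\cP$.

By \eqref{eq:FG}, we get $\sF^kG_i\in\cP[1-n]$ for every $k\geq1$. This proves the second assertion.
\end{proof}

\section{Classification of the gluing objects}

We work in Setup \ref{setup} and prove a converse to Lemma \ref{lem:vanish}.

\begin{Prop}\label{prop:class}
If $N\in\cA$ satisfies \eqref{eq:test}, then $N\cong\sF^kG_i[p]$ for some $i$ and some $k,p\in\Z$.
\end{Prop}

For the next two lemmas, fix one member $E$ of $\cE$, with gluing object $G$. Put $L_j=\tau^jE$, so that $L_m\cong L_0$. For $j\geq0$ and $a\geq1$ with $j+aw\leq m-1$, define
\[
C_{j,a}:=\Cone\bigl(h^a\colon L_j[-ae]\to L_{j+aw}\bigr)\cong\tau^jC_{0,a}.
\]
By \eqref{eq:homs},
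\begin{equation}\label{eq:orth}
\Hom^*(L_s,C_{j,a})=0\qquad\text{for }0\leq s\leq j .
\end{equation}
Indeed, either $\Hom^*(L_s,L_j)$ and $\Hom^*(L_s,L_{j+aw})$ both vanish, or both are one-dimensional and $h^a$ identifies them. In particular, $C_{j,a}\in\cA$. For $1\leq j\leq m-1$ we also have
\begin{equation}\label{eq:piL}
\pi L_j=\begin{cases}C_{0,a}&\text{if }j=aw,\\ L_j&\text{if }w\nmid j,\end{cases}
\end{equation}
so that $G=\pi L_{m-1}=C_{0,d-1}$.

\begin{Lem}\label{lem:intervals}
Every object of $\langle L_{m-1}\rangle*\langle L_{m-2}\rangle*\dots*\langle L_0\rangle$ is a direct sum of shifts of objects $L_j$ and $C_{j,a}$.
\end{Lem}

\begin{proof}
We show by descending induction on $s$ that an object of $\langle L_{m-1}\rangle*\dots*\langle L_s\rangle$ is such a sum with all $j\geq s$. The case $s=m-1$ is clear.

For $s<m-1$, the object is the cone of a morphism $\varphi\colon V\otimes L_s\to K$. Here $V$ is a finite-dimensional graded vector space, and $K$ is a sum of the required form with all $j>s$. By \eqref{eq:homs} and \eqref{eq:orth}, the only summands of $K$ which receive morphisms from shifts of $L_s$ are the shifts of $L_{s+bw}$ with $b\geq1$. All the other summands split off the cone. We may thus assume that
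\[
K=\bigoplus_{b\geq1}W_b\otimes L_{s+bw}[be],\qquad\varphi=(\varphi_b\otimes h^b)_b,
\]
where the $\varphi_b\colon V\to W_b$ are maps of graded vector spaces.

Choose a graded decomposition $V=V_1\oplus V_2\oplus\dots\oplus V_\infty$ such that
\[
V_{b+1}\oplus V_{b+2}\oplus\dots\oplus V_\infty=\ker\varphi_1\cap\dots\cap\ker\varphi_b
\]
for every $b$. Then $\varphi_b$ is injective on $V_b$ and zero on $V_c$ for $c>b$.

For $b<c$, any graded map $g\colon W_b\to W_c$ gives an automorphism $\mathrm{id}-g\otimes h^{c-b}$ of $K$. It replaces $\varphi_c$ by $\varphi_c-g\varphi_b$. Using such automorphisms for $b=1,2,\dots$ in turn, we arrange that $\varphi_c$ vanishes on $V_b$ for all $c\neq b$. The cone of $\varphi$ is then a sum of shifts of the objects $L_s$, $L_{s+bw}$ and $C_{s,b}$.
\end{proof}

\begin{Lem}\label{lem:orbits}
\begin{enumerate}
\item Each $C_{j,a}$, and each $L_j$ which lies in $\cA$, is isomorphic to $\sF^kC_{0,b}$ for some $k\in\Z$ and some $1\leq b\leq d-1$.
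\item We have $\sF^wG\cong C_{0,1}[1-n]$ and $\sF^{m-1+w}G\cong G[2-n-e]$.
\item We have $\Hom(C_{j,a},C_{j,a})=\C$.
\item If $2\leq a\leq d-2$, then $\Hom^e(C_{0,a},\sF^wC_{0,a})\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\sF=\pi\tau$, formula \eqref{eq:piL} gives
\begin{equation}\label{eq:F1}
\sF^{aw-j}\pi L_j\cong C_{0,a}\qquad\text{for }(a-1)w<j\leq aw,\quad 1\leq a\leq d-1.
\end{equation}
Using $\pi L_m=0$, we also get
\begin{equation}\label{eq:F2}
\sF C_{j,a}\cong\begin{cases}C_{j+1,a}&\text{if }j+aw<m-1,\\ \pi L_{j+1}[1-ae]&\text{if }j+aw=m-1.\end{cases}
\end{equation}
These two formulas prove (1). They also give
\[
\sF^wG\cong\sF^{w-1}\pi L_1[1-n]\cong C_{0,1}[1-n]
\]
and
\[
\sF^{m-1}C_{0,1}\cong\sF^{w}C_{m-1-w,1}\cong\sF^{w-1}\pi L_{m-w}[1-e]\cong G[1-e],
\]
which prove (2).

For (3) we may take $j=0$. By \eqref{eq:piL}, we have $\Hom^*(C_{0,a},-)=\Hom^*(L_{aw},-)$ on $\cA$. Hence there is an exact sequence
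\[
\Hom^{-ae}(L_{aw},L_0)\to\C\to\Hom(C_{0,a},C_{0,a})\to\Hom^{1-ae}(L_{aw},L_0).
\]
Its outer terms vanish, because $e\geq2$ and there are no morphisms of negative degree between the $L_j$.

In (4), the bound $a\leq d-2$ ensures that $\sF^wC_{0,a}\cong C_{w,a}$. Consider the exact sequence
\[
\Hom^{e-ae}(L_{aw},L_w)\to\Hom^e(L_{aw},L_{(a+1)w})\to\Hom^e(C_{0,a},C_{w,a}).
\]
The first term vanishes since $a\geq2$, while the second is $\C h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:class}]
For $k=1,\dots,m$, formula \eqref{eq:pi} gives a triangle $B_k\to\tau\sF^{k-1}N\to\sF^kN$ with $B_k\in\langle\cE\rangle$. Apply $\tau^{m-k}$ to it. This produces a chain of morphisms
\begin{equation}\label{eq:chain}
N\cong\tau^mN\to\tau^{m-1}\sF N\to\dots\to\tau\sF^{m-1}N\to\sF^mN,
\end{equation}
in which the $k$-th arrow has fibre $\tau^{m-k}B_k$. By the octahedral axiom, the fibre $K$ of the composite lies in
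\[
\tau^{m-1}\langle\cE\rangle*\dots*\tau\langle\cE\rangle*\langle\cE\rangle .
\]
The composite is zero, by \eqref{eq:test} with $k=m$ and $p=0$. So $N$ is a direct summand of $K$.

By \eqref{eq:homs}, the twists of distinct members of $\cE$ are completely orthogonal. Hence $K=\bigoplus_iK_i$, where Lemma \ref{lem:intervals} applies to $K_i$ with $E=E_i$. The objects $N$, $L_j$ and $C_{j,a}$ all have endomorphism ring $\C$. By the Krull--Schmidt theorem, $N$ is a shift of some $L_j$ or $C_{j,a}$, for one of the $E_i$.

By Lemma \ref{lem:orbits}(1), we then have $N\cong\sF^kC_{0,a}[p]$ for some $k$, $p$ and $a$. Condition \eqref{eq:test} is invariant under $\sF$ and shifts, so $C_{0,a}$ satisfies it too.

If $2\leq a\leq d-2$, then $d\geq4$, so $n\geq3e$ and $e\leq n-2$. This contradicts Lemma \ref{lem:orbits}(4). Hence $a=d-1$ or $a=1$. In the first case $C_{0,a}=G_i$. In the second case $C_{0,a}\cong\sF^wG_i[n-1]$, by Lemma \ref{lem:orbits}(2).
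\end{proof}

\begin{Rem}\label{rem:limits}
Chains of the form \eqref{eq:chain} appear in the computation of Serre functors of residual categories in \cite{Kuz,KP}. They exist on any variety with torsion canonical bundle. The step which does not generalize is Lemma \ref{lem:intervals}: when $H^*(M,\OO_M)$ has several generators, the relevant directed algebra need not be of type $A$. This happens, for instance, for a product of Enriques varieties of indices $2$ and $3$. We do not know whether Proposition \ref{prop:class} holds in that case.
\end{Rem}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:A}}
Let $r$ and $r'$ be the lengths of $\cE$ and $\cE'$, and let $\Psi\colon\Ku(X,\cE)\to\Ku(Y,\cE')$ be the given equivalence. Since $\dim X=\dim Y$, it commutes with $\sF$. We argue by induction on $r'$.

Suppose that $r'=0$. Then $\Ku(Y,\cE')=\Db(Y)$, and on this category $\sF$ is the tensor product with a line bundle. So no non-zero object is sent to a non-trivial shift of itself by a power of $\sF$. Since $2-n-e\neq0$, Lemma \ref{lem:orbits}(2) forces $r=0$, and $\Psi$ is the required equivalence.

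Suppose that $r'>0$. By Lemma \ref{lem:vanish}, the object $\Psi^{-1}(G'_1)$ satisfies \eqref{eq:test}. Proposition \ref{prop:class} shows that $r>0$ and that, after renumbering $\cE$,
\[
\Psi^{-1}(G'_1)\cong\sF^kG_1[p].
\]
The equivalence $\Psi\circ\sF^k$ is of Fourier--Mukai type and sends $G_1$ to a shift of $G'_1$. By Proposition \ref{prop:ext}, it extends to an equivalence of Fourier--Mukai type
\[
\Ku(X,\cE\setminus\{E_1\})=\langle\Ku(X,\cE),E_1\rangle\;\cong\;\langle\Ku(Y,\cE'),E'_1\rangle=\Ku(Y,\cE'\setminus\{E'_1\}).
\]
Conditions \eqref{star} and \eqref{dstar} pass to subcollections, so the induction hypothesis finishes the proof.\qed

\medskip

The corollary follows from Theorem \ref{thm:A}, Example \ref{ex:X}(i) and (ii), and Example \ref{ex:Y}.

\begin{Rem}
For $r=1$ the proof gives more: after composition with a power of the Serre functor, $\Psi$ is the restriction of an equivalence $\Db(X)\cong\Db(Y)$. Hence, for an Enriques quotient $X$, the Fourier--Mukai autoequivalences of $\OO_X^\perp$ are generated by its Serre functor and by the restrictions of the Fourier--Mukai autoequivalences of $\Db(X)$ which preserve $\langle\OO_X\rangle$.
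\end{Rem}

\subsection{Proof of Theorem \ref{thm:B}}
Consider the decomposition triangle
\[
B_x\xrightarrow{\ u\ }\OO_x\xrightarrow{\ v\ }A_x\xrightarrow{\ \delta\ }B_x[1].
\]
For $f\in\Hom(A_x,B_x[1])$, the objects $P_s=\Cone(\delta+sf)[-1]$ form a perfect family over $\mathbb A^1$, with $P_0\cong\OO_x$. The set $U$ of those $s$ for which $P_s$ is the structure sheaf of a point is open, and the family defines a morphism $\gamma_f\colon U\to X$. Its derivative at $0$ is
\[
\pm\,u\circ f\circ v\in\Ext^1(\OO_x,\OO_x)=T_xX .
\]
Since $x$ lies on no rational curve, $\gamma_f$ is constant for every $f$.

If $A_y\cong A_x$ and $B_y\cong B_x$, we can choose $f$ with $P_1\cong\OO_y$. Then $y=\gamma_f(1)=x$, which proves (2).

For (1), semiorthogonality gives isomorphisms
\[
\Hom^*(A_x,A_x)\cong\Hom^*(\OO_x,A_x),\qquad\Hom^*(B_x,B_x)\cong\Hom^*(B_x,\OO_x),
\]
induced by $v$ and $u$. Therefore
\[
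\ker\alpha_x=\{\xi:v\xi=0\}=u\circ\Ext^1(\OO_x,B_x),\qquad\ker\beta_x=\{\eta:\eta u=0\}.
\]
In particular, $\eta\circ\xi=0$ for all $\xi\in\ker\alpha_x$ and $\eta\in\ker\beta_x$. The algebra $\Ext^*(\OO_x,\OO_x)$ is the exterior algebra on $T_xX$, so any two such vectors are proportional.

Suppose that both kernels are non-zero. Then they contain a common vector $\xi\neq0$. Write $\xi=u\xi'$. From $u\xi'u=0$ and the second isomorphism above we get $\xi'u=0$. Hence $\xi'=fv$ for some $f\colon A_x\to B_x[1]$. The morphism $\gamma_f$ then has derivative $\pm\xi\neq0$, a contradiction. So one of $\alpha_x$ and $\beta_x$ is injective.

Finally, let $X$ be a surface. The Serre dual of $u\circ-\colon\Ext^1(\OO_x,B_x)\to\Ext^1(\OO_x,\OO_x)$ is the map $-\circ u\colon\Ext^1(\OO_x,\OO_x)\to\Ext^1(B_x,\OO_x)$. The two maps have the same rank, so
\[
\dim\ker\alpha_x+\dim\ker\beta_x=2 .
\]
Since one kernel is zero, the other is the whole of $T_xX$.\qed

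\end{document}
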